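# A counting proof of the Lewis–Tong-Viet theorem on Brauer characters of $q'$-degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lewis and Tong-Viet proved that if a prime $q$ divides no irreducible $p$-Brauer character degree of a finite $p$-solvable group, then every $p$-regular element normalizes a Sylow $q$-subgroup. Their proof rests on the Manz–Wolf structure theorem for such groups. We replace that theorem by a count of conjugacy classes in a coset and an averaging argument. The proof also shows that every class of elements of order prime to $pq$ meets a Sylow $q$-normalizer in exactly one class.

## 1. Introduction

All groups are finite. Let $p$ and $q$ be primes, possibly equal, and let $\mathrm{IBr}(G)$ be the set of irreducible $p$-Brauer characters of $G$. We consider the condition

$$q\nmid\varphi(1)\quad\text{for all }\varphi\in\mathrm{IBr}(G).\tag{$*$}$$

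The following theorem answers a question of Navarro [N2, Problem 3.2].

**Theorem A** (Lewis and Tong-Viet [LT1, LT2]). *Let $G$ be a $p$-solvable group satisfying $(*)$, and let $Q\in\mathrm{Syl}_q(G)$. Then every $p$-regular conjugacy class of $G$ meets $N_G(Q)$.*

### Previous work

The only earlier proof that I know is that of [LT1] with its corrigendum [LT2]. It starts from a theorem of Manz and Wolf ([MW1]; [MW2, Theorem 13.8 and Corollary 13.15]). For $q\ne p$, this says that $O^{q'}(G)$ is solvable, the $q$-factors of $G$ are abelian, and $G/O_{p,q}(G)$ has $q$-length at most 1. The bound on the $q$-length is the deep part. It comes from the analysis of solvable linear groups in which every vector is fixed by a Sylow $q$-subgroup [MW2, §§9–10].

Lewis and Tong-Viet use that bound, in Claim (3) of the proof of their Theorem 2.7, to reduce to the case where $O^{q'}(G)$ has a normal $q$-complement. The corrigendum repairs two other steps, Lemma 2.6(ii) and Claim (5). (I take this description of [LT2] from its abstract, not having had access to its full text.)

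### What is new

We prove Theorem A without the Manz–Wolf theorem. We never bound the $q$-length or determine the structure of $Q$, and we use no orbit theorem for linear groups. The case $q=p$ needs no separate treatment. The idea is to prove a stronger statement, whose uniqueness part makes a direct induction possible.

**Theorem 1.** *Let $G$ be a $p$-solvable group satisfying $(*)$, and let $\langle y\rangle$ be a cyclic $p'$-group acting on $G$ by automorphisms.*

*(a) Some Sylow $q$-subgroup of $G$ is $y$-invariant.*

*(b) If the order of $y$ is also prime to $q$, then any two $y$-invariant Sylow $q$-subgroups are conjugate under $C_G(y)$.*

Theorem A is part (a) for a $p$-regular element $y\in G$ acting by conjugation. Part (b) appears to be new.

For solvable $G$ the proof (§§2–4) uses only textbook facts. The short reduction to solvable groups (§5) uses two standard facts about simple groups, stated there.

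## 2. Preliminaries

If $a$ acts on a group $X$, let $\Omega_X(a)$ be the set of $a$-invariant Sylow $q$-subgroups of $X$. A *$K$-class* is an orbit of $K$ acting by conjugation. We use three standard facts.

**(F1)** Let $N\trianglelefteq G$ and $\theta\in\mathrm{IBr}(N)$, with stabilizer $G_\theta$. By Clifford's theorem, $|G:G_\theta|\,\theta(1)$ divides $\varphi(1)$ for some $\varphi\in\mathrm{IBr}(G)$ [N1, Chapter 8]. So if $G$ satisfies $(*)$, then $N$ does too, and each $\theta\in\mathrm{IBr}(N)$ is fixed by some Sylow $q$-subgroup of $G$. Condition $(*)$ also passes to quotients.

**(F2)** $\mathrm{IBr}(N)$ is a basis of the class functions on the $p$-regular elements of $N$, and it equals $\mathrm{Irr}(N)$ if $p\nmid|N|$ [N1, Chapter 2]. So an automorphism fixing every member of $\mathrm{IBr}(N)$ fixes every $p$-regular class.

**(F3)** If a cyclic $q'$-group $\langle y\rangle$ acts on $X$, and $R$ is a $y$-invariant normal $q$-subgroup of $X$, then every $y$-invariant coset of $R$ contains an element fixed by $y$ [I, Corollary 3.28].

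The first lemma is a case of a result of Fulman and Guralnick [FG, Lemma 2.2]. We include a proof.

**Lemma 2.** *Let $K\trianglelefteq\Gamma$, and let $Kg$ be a $p$-regular element of $\Gamma/K$. The number of $K$-classes of $p$-regular elements in $Kg$ equals the number of $g$-invariant $p$-regular classes of $K$.*

*Proof.* Consider the commuting pairs $(k,a)\in K\times Kg$. The number of pairs with $a$ $p$-regular is $|K|$ times the first number. For a given $k$, there are $|C_K(k)|$ choices of $a$ if $g$ fixes the class $k^K$, and none otherwise. So the number of pairs with $k$ $p$-regular is $|K|$ times the second number.

The $p$-part $a_p$ of any $a\in Kg$ lies in $K$. Hence exchanging $p$-parts,
$$(k,a)\mapsto(k_{p'}a_p,\ a_{p'}k_p),$$
is an involution on the set of commuting pairs. It interchanges the two subsets just counted. ∎

The second lemma is the usual averaging proof of the Schur–Zassenhaus theorem, carried out equivariantly.

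**Lemma 3.** *Let $L$ be a solvable group with a normal $q'$-subgroup $K$ such that $U=L/K$ is a $q$-group. Let a group $A$ act on $L$ so that every nonidentity element of $U$ has trivial stabilizer. Then $L$ has an $A$-invariant Sylow $q$-subgroup.*

*Proof.* We use induction on $|K|$. If $K'\neq1$, induction gives an $A$-invariant Sylow $q$-subgroup $L_1/K'$ of $L/K'$, and we apply induction again to $L_1$. So assume that $K$ is abelian.

As $A$ acts freely on $U\setminus\{1\}$, we can choose coset representatives $s:U\to L$ with $s(1)=1$ and $s(u^\alpha)=s(u)^\alpha$ for all $\alpha\in A$. Choose an integer $e$ with $e|U|\equiv1\pmod{|K|}$, and put
$$c(u,v)=s(u)s(v)s(uv)^{-1}\in K,\qquad b(u)=\prod_{v\in U}c(u,v)^e,\qquad \sigma(u)=b(u)^{-1}s(u).$$
Associativity gives $c(u,v)\,c(uv,w)=s(u)c(v,w)s(u)^{-1}\cdot c(u,vw)$. Taking $e$-th powers and multiplying over all $w\in U$, we get
$$c(u,v)\,b(uv)=s(u)b(v)s(u)^{-1}\cdot b(u).$$
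This says that $\sigma(u)\sigma(v)=\sigma(uv)$. So $\sigma(U)$ is a Sylow $q$-subgroup of $L$. It is $A$-invariant because $\sigma$, like $s$, commutes with the action of $A$. ∎

## 3. The counting step

**Proposition 4.** *Let $L$ be a solvable group with a normal $q'$-subgroup $K$ such that $L/K$ is an elementary abelian $q$-group. Suppose that every $p$-regular element of $K$ centralizes some Sylow $q$-subgroup of $L$. Let a cyclic $p'$-group $\langle y\rangle$ act on $L$, irreducibly on $L/K$. Then $\Omega_L(y)$ is nonempty, and $C_K(y)$ is transitive on it.*

*Proof.* Put $\Gamma=L\rtimes\langle y\rangle$. Fix $Q\in\mathrm{Syl}_q(L)$, and let $H=N_\Gamma(Q)$ and $C=H\cap K$. The subgroup $K$ is normal in $\Gamma$ and transitive on $\mathrm{Syl}_q(L)$, so $\Gamma=KH$. For $a\in\Gamma$ define
$$n(a)=\#\{C_K(a)\text{-orbits on }\Omega_L(a)\}=\#\{C\text{-classes in }a^K\cap H\}.$$
The two numbers agree, since both count the $K$-orbits on the pairs $(b,P)$ with $b\in a^K$ and $P\in\Omega_L(b)$. We must show that $n(y)=1$.

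**Step 1.** *If $a$ centralizes $L/K$, then $a$ centralizes every $P\in\Omega_L(a)$, and $n(a)\le1$.*

Indeed, $[P,a]\le P\cap K=1$. Thus every member $P$ of $\Omega_L(a)$ is a Sylow $q$-subgroup of $C_L(a)$, and $C_L(a)=P\,C_K(a)$. Now apply Sylow's theorem in $C_L(a)$.

**Step 2.** *For each $g\in\langle y\rangle$, the average of $n$ over the $p$-regular $K$-classes in $Kg$ is 1.*

By the hypothesis and Step 1, $n(a)=1$ for every $p$-regular $a\in K$. So $c^C\mapsto c^K$ is a bijection from the $p$-regular classes of $C$ to those of $K$. It commutes with conjugation by $H$.

Choose $h\in Kg\cap H$, so that $Kg=Kh$ and $Kg\cap H=Ch$. Then $h$ fixes equally many $p$-regular classes of $C$ and of $K$. Its image in $H/C\cong\Gamma/K$ is $p$-regular, so Lemma 2 applies to both $C\trianglelefteq H$ and $K\trianglelefteq\Gamma$. Hence the number of $p$-regular $C$-classes in $Kg\cap H$ equals the number of $p$-regular $K$-classes in $Kg$. The first number is the sum of $n$ over those $K$-classes, which proves Step 2.

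**Step 3.** *We have $n(a)\ge1$ for every $p$-regular $a\in Ky$.*

Let $m$ be the order of the automorphism of $L/K$ induced by $y$, and hence also by $a$. Step 1 gives $n\le1$ on $Ky^m$. So Step 2 gives $n=1$ on all $p$-regular elements of $Ky^m$, and in particular $n(a^m)=1$. By Step 1 again, $L_0=C_L(a^m)$ contains a Sylow $q$-subgroup of $L$.

The cyclic group $A=\langle a\rangle/\langle a^m\rangle$ acts on $L_0$. It acts faithfully and irreducibly on $L_0/(L_0\cap K)\cong L/K$. The fixed points in this quotient of a nonidentity element of $A$ form a proper $A$-invariant subgroup, which must be trivial. So Lemma 3 gives an $a$-invariant Sylow $q$-subgroup of $L_0$, and it belongs to $\Omega_L(a)$.

Steps 2 and 3 force $n=1$ on all $p$-regular elements of $Ky$. In particular, $n(y)=1$. ∎

## 4. Proof of Theorem 1 for solvable groups

We prove (a) and (b), for all $y$ at once, by induction on $|G|$. Let $G\ne1$ be solvable, and let $M$ be maximal among its proper $y$-invariant normal subgroups. Then $G/M$ is elementary abelian, and $\langle y\rangle$ acts irreducibly on it. By (F1) and induction, the theorem holds for $M$. If $G/M$ is a $q'$-group, then $\mathrm{Syl}_q(G)=\mathrm{Syl}_q(M)$ and we are done. So assume that $G/M$ is a $q$-group.

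By (a) for $M$, we can choose $R\in\Omega_M(y)$. Put
$$L=N_G(R)/R,\qquad K=N_M(R)/R.$$
Then $K$ is a $q'$-group. The Frattini argument gives $L/K\cong G/M$, compatibly with the action of $y$. The Sylow $q$-subgroups of $L$ are the groups $P/R$ with $P\in\mathrm{Syl}_q(G)$ and $P\cap M=R$.

We check the remaining hypothesis of Proposition 4. Any $p$-regular element of $K$ can be written as $xR$, where $x\in N_M(R)$ has order prime to $pq$. By (F1), each $\theta\in\mathrm{IBr}(M)$ is fixed by a Sylow $q$-subgroup of $G$, and hence by $G$. By (F2), $G$ fixes the class $x^M$, so
$$G=M\,C_G(x).$$
Now $C_G(x)$ permutes the set $\Omega_M(x)$, which contains $R$. By (b), applied to $x$ acting on $M$ by conjugation, $C_M(x)$ is transitive on this set. Hence
$$C_G(x)=C_M(x)D,\qquad\text{where } D=C_G(x)\cap N_G(R).$$
Thus $G=MD$, and so $L=K\cdot(DR/R)$. It follows that $DR/R$ contains a Sylow $q$-subgroup of $L$, and $xR$ centralizes it.

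So Proposition 4 applies. It gives a $y$-invariant Sylow $q$-subgroup $P/R$ of $L$. Then $P\in\Omega_G(y)$, which proves (a).

For (b), let $y$ have order prime to $q$, and let $P_1,P_2\in\Omega_G(y)$. By (b) for $M$, after conjugating each $P_i$ by an element of $C_M(y)$ we may assume that $P_1\cap M=P_2\cap M=R$. By Proposition 4, $P_2=P_1^k$ for some $k$ with $kR\in C_K(y)$. By (F3), we can choose $k$ in its coset to be fixed by $y$. This proves (b). ∎

## 5. Reduction to solvable groups

We need two standard consequences of the classification of finite simple groups. Let $S$ be a nonabelian simple group.

**(S1)** If $q$ divides $|S|$, then $q$ divides $\chi(1)$ for some $\chi\in\mathrm{Irr}(S)$.

**(S2)** If $q$ does not divide $|S|$, then $\mathrm{Out}(S)$ has a normal Sylow $q$-subgroup.

Statement (S1) is the Itô–Michler theorem for simple groups [Mi]. Any proof of Theorem A must use or reprove it, since it follows from the case $G=S$, $p\nmid|S|$.

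Statement (S2) is read off from the known outer automorphism groups. Here $q$ is odd, and $\mathrm{Out}(S)$ is a 2-group unless $S$ is of Lie type. For Lie type, $\mathrm{Out}(S)$ is described in [GLS, Theorem 2.5.12]. Every prime dividing the order of a graph automorphism, of $\mathrm{Outdiag}(S)$, or of $\mathrm{Aut}(\mathrm{Outdiag}(S))$ divides $|S|$. So the $q$-part of the cyclic group of field automorphisms is a central Sylow $q$-subgroup of $\mathrm{Out}(S)$.

The statement of the next lemma is due to Manz and Wolf [MW2, Corollary 13.15]. We prove it directly.

**Lemma 5.** *If $G$ is $p$-solvable and satisfies $(*)$, then $O^{q'}(G)$ is solvable.*

*Proof.* We show that every $q$-element $t\in G$ centralizes every nonabelian chief factor of $G$. As $O^{q'}(G)$ is generated by $q$-elements, all chief factors of $G$ inside it are then abelian.

Passing to a quotient, we may assume that the factor is a minimal normal subgroup $N=S_1\times\dots\times S_r$, where the $S_i$ are isomorphic nonabelian simple groups. Since $G$ is $p$-solvable, $N$ is a $p'$-group, so $\mathrm{IBr}(N)=\mathrm{Irr}(N)$. By (F1) and (S1), $N$ is also a $q'$-group.

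Suppose that $\langle t\rangle$ has an orbit $\Delta=\{S_1,\dots,S_d\}$ with $d>1$, so that $q\mid d$. The group $S_1$ has two distinct irreducible character degrees $e,f>1$. (Otherwise $|S_1|=1+je^2$ for some $j$ and some degree $e>1$, although $e$ divides $|S_1|$.) Choose $\theta=\theta_1\times\dots\times\theta_r\in\mathrm{Irr}(N)$ with
$$\theta_1(1)=e,\qquad\theta_2(1)=\dots=\theta_d(1)=f,\qquad\theta_i=1\ \text{ for } i>d.$$
Then $G_\theta$ stabilizes both $\Delta$ and $S_1$. The setwise stabilizer of $\Delta$ in $G$ is transitive on $\Delta$, so $d$ divides $|G:G_\theta|$. This contradicts (F1). Hence all $q$-elements of $G$ normalize every $S_i$.

Fix $S=S_i$. All Sylow $q$-subgroups of $G$ lie in $N_G(S)$, and by (S2) they all have the same image in $\mathrm{Out}(S)$. View $\alpha\in\mathrm{Irr}(S)$ as a character of $N$ that is trivial on the other factors. By (F1), one Sylow $q$-subgroup of $G$ fixes $\alpha$, and so all of them do.

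Thus $t$ fixes every irreducible character of $S$, and by (F2) every class of $S$. Each class has size prime to $q$, so it contains an element fixed by $t$. Therefore $C_S(t)$ meets every class of $S$. A finite group is not the union of the conjugates of a proper subgroup, so $C_S(t)=S$. ∎

**Proof of Theorem 1 and Theorem A.** The subgroup $O^{q'}(G)$ is characteristic in $G$, has the same Sylow $q$-subgroups as $G$, and satisfies $(*)$ by (F1). It is solvable by Lemma 5, so §4 applies to it and gives Theorem 1.

If $y\in G$ is $p$-regular, then by Theorem 1(a) it normalizes $Q^g$ for some $g\in G$. Hence $gyg^{-1}\in N_G(Q)$, which is Theorem A. ∎

## 6. A consequence of uniqueness

**Corollary 6.** *Under the hypotheses of Theorem A, every conjugacy class of $G$ whose elements have order prime to $pq$ meets $N_G(Q)$ in exactly one class of $N_G(Q)$.*

*Proof.* The intersection is nonempty by Theorem A. If it contains $x$ and $x^g$, then $Q$ and $Q^{g^{-1}}$ lie in $\Omega_G(x)$. By Theorem 1(b), $Q^{g^{-1}}=Q^c$ for some $c\in C_G(x)$. Then $cg\in N_G(Q)$ and $x^g=x^{cg}$. ∎

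The assumption that the order is prime to $q$ cannot be dropped, here or in Theorem 1(b). For $p=3$ and $q=2$, the symmetric group on four letters has Brauer degrees $1,1,3,3$. The element $(12)(34)$ normalizes all three Sylow 2-subgroups, and its centralizer, being one of them, is not transitive on them.
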